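\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\nc}{\newcommand}
\nc{\CC}{\mathbb C}\nc{\PP}{\mathbb P}\nc{\QQ}{\mathbb Q}\nc{\ZZ}{\mathbb Z}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\D}{\mathcal D}\nc{\CE}{\mathcal E}
\nc{\CF}{\mathcal F}\nc{\CG}{\mathcal G}\nc{\CH}{\mathcal H}\nc{\CK}{\mathcal K}
\nc{\CL}{\mathcal L}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}\nc{\CP}{\mathcal P}
\nc{\CV}{\mathcal V}\nc{\CW}{\mathcal W}\nc{\FS}{\mathsf S}\nc{\SK}{\mathsf K}
\nc{\pt}{\mathrm{pt}}\nc{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sign}{sign}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
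\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Derived categories with the Euler form of a cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the category
$\CA_Y=\langle\CO_Y,\CO_Y(1)\rangle^\perp\subset\D^b(Y)$ of a smooth complex
cubic threefold $Y$, and the question of when a component of the derived
category of another variety is of this form.

The first example is due to Kuznetsov \cite{K1}. If $X$ is a $V_{14}$ Fano
threefold, then the orthogonal $\CA_X$ to an exceptional pair in $\D^b(X)$ is
equivalent to $\CA_Y$, where $Y$ is the Pfaffian cubic of $X$. This theorem and
its later extensions \cite{K2,ST,RS} start from a linear system of skew-forms
which defines both varieties. In \cite{K3} Kuznetsov observed that the
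nontrivial components of prime Fano threefolds of degree $4d+2$ and of del Pezzo
threefolds of degree $d$ always have isometric Euler forms, and conjectured
that these isometries come from equivalences. For $d=2$ this is false
\cite{Z,BP}, although the categories are deformation equivalent
\cite{BP,KS}.

The categories in question carry stability conditions \cite{BLMS}, and for
$d=2,3$ these are Serre-invariant \cite{PY,PR} and have global dimension at most
$2$. For the cubic the global dimension is $5/3$. Sung \cite{S} characterized
derived categories of curves by stability conditions of global dimension less
than $6/5$, and this is the closest predecessor of our result. We show that for
$d=3$, in contrast with $d=2$, the Euler form and the stability condition
force the equivalence, whatever the ambient threefold is.

\begin{theorem}\label{main}
Let $X$ be a smooth projective threefold with $H^1(X,\QQ)=0$, and let
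$\CA\subset\D^b(X)$ be an admissible subcategory. Assume that
\begin{itemize}
\item[(a)] the numerical Grothendieck group of $\CA$ is $\ZZ^2$ with Euler form
$\left(\begin{smallmatrix}-1&-1\\0&-1\end{smallmatrix}\right)$;
\item[(b)] $\CA$ has a Serre-invariant stability condition of global dimension
at most $2$.
\end{itemize}
Then $\CA\cong\CA_Y$ for a unique smooth cubic threefold $Y$.
The same holds for an arbitrary smooth projective variety $X$ if in addition
\begin{itemize}
\item[(c)] the Serre functor of $\CA$ acts as $-1$ on the odd cohomology of
$\CA$.
\end{itemize}
\end{theorem}

Stability conditions are numerical and are understood as in \cite{BLMNPS}, so
that semistable objects have proper moduli spaces. The cohomology of $\CA$ is
the summand of $H^*(X,\QQ)$ cut out by the projection onto $\CA$. The category
$\CA_Y$ satisfies (a), (b) and (c), so these properties characterize it.
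Kuznetsov's theorem is the case $X=V_{14}$.

We do not assume that $X$ is Fano, that $b_3(X)\ne0$, or that the cube of the
Serre functor is a shift. Above all, we do not assume that $\CA$ contains any
particular object. The cubic is recovered from its lines, which correspond to
objects with two-dimensional $\Ext^1$, and the main difficulty is to show that
such objects exist. The non-emptiness criterion of \cite{LLPZ} builds large
stable objects from small ones which are already known. We have to go in the
opposite direction. We take a smallest stable object and show that a rational
curve of low degree on its moduli space would produce a smaller one. Mori theory
then forces the moduli space to be a surface.

Several ideas are borrowed. Writing the diagonal of a moduli space as a Chern
class goes back to Mukai, Ellingsrud--Str{\o}mme and Beauville \cite{B2}.
Lemma~\ref{pos} is a form of the positivity lemma of Bayer and Macr\`i
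\cite{BM}. The surface is identified by means of the theta-duality of Pareschi
and Popa \cite{PP} and a theorem of Casalaina-Martin, Popa and Schreieder
\cite{CPS}. Recovering a category from the monad of a universal family is an
idea of Markman and Mehrotra \cite{MM}, used for cubic fourfolds in \cite{GZ}.

We do not know whether (c) is needed in higher dimensions, nor whether it is
enough in (a) to prescribe the Euler form up to a positive multiple.

\medskip

The paper is organised as follows. In section~2 we study the moduli space of
the smallest stable objects, prove that it is a surface, and compute its
invariants. In section~3 we identify it with the Fano surface of a cubic and
construct the equivalence. Section~4 contains some consequences. In Appendix~A
we show that the family of lines generates $\CA_Y$.

\subsection*{Notation}
The base field is $\CC$ and all functors are derived.
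\begin{itemize}\renewcommand{\labelitemi}{-}
\item $\FS$ is the Serre functor of $\CA$, $\tau=\FS^{-1}[2]$, and
$\zeta=e^{\pi i/3}$;
\item $\SK(\CA)$ is the numerical Grothendieck group, and
$\langle w,u\rangle=\chi(w,u)-\chi(u,w)$;
\item $\CP$ is the slicing of the stability condition and $\phi$ is the phase;
\item the global dimension is the supremum of $\phi(F)-\phi(E)$ over semistable
$E,F$ with $\Hom(E,F)\ne0$;
\item Serre-invariance means that $\FS$ preserves the
$\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$-orbit of the stability condition;
\item for families $\CE$, $\CF$ of objects of $\CA$ over $T$, $T'$, the complex
on $T\times T'$ with fibers $\RHom(E_s,F_t)$ is $\CH(\CE,\CF)$; one argument may
be a single object, or a numerical class;
\item $\Phi_\CE:\D^b(T)\to\CA$ is the functor with kernel $\CE$.
\end{itemize}

\section{Geometry}

If $X$ is a threefold with $H^1=0$, then its odd cohomology is $H^3$, and the
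Serre functor of $X$ acts there as $-1$. Since $\FS$ is the composition of this
functor with a projection onto $\CA$, condition (c) holds. So from now on $X$ is
arbitrary and $\CA$ satisfies (a), (b) and (c).

\subsection*{Stable objects of minimal norm}

By (a) the operator $\FS$ on $\SK(\CA)$ satisfies $\FS^2-\FS+1=0$. It preserves
the kernel of the central charge, so the central charge is injective on
$\SK(\CA)_{\mathbb R}$. Acting by $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$,
which preserves (b), we may assume that $\FS$ adds a constant
$c\equiv\pm1/3\pmod 2$ to all phases. By Serre duality $c$ is the global
dimension. A stable object has $\chi(E,E)<0$, so $1\le c\le2$ and $c=5/3$.

Thus $\SK(\CA)=\ZZ[\zeta]$, the central charge is a constant multiple of the
inclusion into $\CC$, and $\tau$ multiplies classes by $\zeta$ and adds $1/3$ to
phases. If $w=(a+b\zeta)u$ with $a,b\in\QQ$, then
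\begin{equation}\label{euler}
\chi(u,w)=-a|u|^2,\qquad
\langle w,u\rangle=-\chi(\zeta^{-1}u,w)=\chi(w,\zeta u)=-b|u|^2 .
\end{equation}
We call $|u|^2$ the \emph{norm} of $u$. The \emph{mass} of an object is the sum
of the numbers $|u|$ over the classes $u$ of its stable factors.

\begin{lemma}[cf.\ \cite{LLPZ}]\label{mass}
Let $E$, $F$ be stable of classes $u$, $w$, with $0<\phi(F)-\phi(E)<1$. Then the
cone of a nonzero map $E\to F$ has mass less than $|u|+|w|$.
\end{lemma}
\begin{proof}
The factors of the cone have phases in $[\phi(F),\phi(E)+1]$, so their classes
are nonnegative combinations of $w$ and $-u$. Hence the mass is at most
$|u|+|w|$. If equality holds, the first Harder--Narasimhan factor has class
$-u$. It has no maps to $F$, so it maps isomorphically onto $E[1]$, and the
triangle splits.
\end{proof}

Let $v$ be the class of a stable object with the smallest possible norm, and put
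$$N=|v|^2,\qquad d=N+1 .$$
Either $N=1$ or $N\ge3$. We rotate so that this object has phase $0$. Semistable
objects of class $v$ and phase $0$ are stable, and $\Ext^i$ between two of them
vanishes for $i\ne0,1$. So their moduli space $M$ is a smooth proper algebraic
space of dimension $d$. Let $\CE$ be the universal family, which may be twisted
by a Brauer class $\alpha$. By Lemma~\ref{mass} and the minimality of $N$,
\begin{equation}\label{tri}
\text{the cone of any nonzero map $E_s\to\tau E_t$ is $\tau^2E_u$ for some
$u\in M$.}
\end{equation}
The complex $\CH(\tau^{-1}E_s,\CE)$ has rank zero, so its determinant is
untwisted. Put
$$C=-c_1\CH(\zeta^{-1}v,\CE).$$

\begin{lemma}\label{pos}
Let $B\to M$ be a nonconstant map from a smooth projective curve, $\CE_B$ an
induced family, $L$ a line bundle on $B$, and $A=\Phi_{\CE_B}(L)$. Then
$A\in\CP(-1,0)$ and $C\cdot B=\langle A,v\rangle>0$.
\end{lemma}
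\begin{proof}
The family exists by Tsen's theorem. Let $G$ be stable with $\phi(G)\ge0$. The
fibers of $\CH(G,\CE_B)$ lie in degrees $\ge0$, and the general fiber lies in
degrees $\ge1$. Hence this complex lies in degrees $\ge1$, and $\Hom(G,A)=0$. If
$\phi(G)\le-1$, the same argument applies to
$\RHom(A,G)=\RG(B,\CH(\CE_B,G[1])\otimes\omega_B\otimes L^{-1})$. So
$A\in\CP(-1,0)$. Finally $C\cdot B=-\chi(\zeta^{-1}v,A)$ by Riemann--Roch. This
is positive by \eqref{euler}, because $A\ne0$ for some $L$.
\end{proof}

The lemma does not use the minimality of $N$. By \cite{VP}, a smooth proper
algebraic space which is not projective contains a rational curve $B$ with
$-[B]\in\overline{NE}$. So $M$ is projective. Chern classes of twisted complexes
are taken with rational coefficients; they are defined up to a twist by a
$\QQ$-divisor.

Put $\CH=\CH(\CE,\CE)$ and $\CH_1=\CH(\CE,\tau\CE)$. Let
$p\in H^1(M)\otimes H^1(M)$ be the mixed K\"unneth component of $c_1(-\CH)$, let
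$p'$ be its part in $H^{1,0}\otimes H^{0,1}$, and let $\pi$ be the restriction
of $p$ to the diagonal $\Delta$. Write $C_1,C_2$ for the pullbacks of $C$ to
$M\times M$.

\begin{lemma}\label{chern}
$(i)$ We have $c_d(-\CH)=[\Delta]$, and $M$ is connected.

$(ii)$ The class $p$ is invariant under exchanging the factors,
$c_1(-\CH_1)=C_1+C_2-p$, and $-K_M\equiv C+\pi$. In particular $-K_M$ and $C$
have the same degree on rational curves.

$(iii)$ The components of $c_k(-\CH)$ and $c_k(-\CH_1)$ in
$H^{k,0}\otimes H^{0,k}$ are $(p')^k/k!$ and $(-p')^k/k!$.
\end{lemma}
\begin{proof}
$(i)$ The complex $\CH$ is given by a map of vector bundles whose ranks differ
by $N$. Its degeneracy scheme is $\Delta$, so Porteous' formula applies. For a
component $M_0\subset M$, the degree of $c_d(-\CH)$ on $\{s\}\times M_0$ depends
only on the class of $E_s$. It equals $1$ if $s\in M_0$ and $0$ otherwise, so
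$M=M_0$.

$(ii)$ By (c), replacing the second family by $\FS^{\pm1}\CE$ changes the sign of
the mixed component of $c_1$. By Serre duality $\CH(\CE,\FS\CE)$ is the
transpose of $\CH^\vee$, and this gives the invariance of $p$. Also
$\CH(\CE,y)^\vee=\CH(\zeta y,\CE)$ for any class $y$. This gives the formula for
$c_1(-\CH_1)$. Since $1-\zeta=\zeta^{-1}$, it also shows that the other two
components $l_1=-c_1\CH(\CE,v)$ and $l_2=-c_1\CH(v,\CE)$ of $c_1(-\CH)$ satisfy
$l_1+l_2=C$. It remains to note that $\CH|_\Delta=\CO_M-T_M$ in K-theory.

$(iii)$ We compute $\ch(\CE)$ by the Atiyah class, as in \cite{KM}. Up to a
constant, the value at $s\in M$ of its component in $H^{k,0}(M)\otimes H^*(X)$ is
$\tr(\kappa^k\exp\mathrm{At}(E_s))$, where
$\kappa\in\Ext^1(E_s,E_s)\otimes T_s^*M$ is the Kodaira--Spencer class. This
vanishes for $k\ge2$, as $\Ext^2(E_s,E_s)=0$. By Grothendieck--Riemann--Roch,
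$\ch_k(\CH)$ and $\ch_k(\CH_1)$ have no component in $H^{k,0}\otimes H^{0,k}$
for $k\ge2$, and the claim follows.
\end{proof}

We record one more formula. Let $\CF$ be a family of objects of class $x$, with
$r=-\chi(v,x)\ne0$. From \eqref{euler} one checks that
$$\chi(v,x)\chi(a,b)=\chi(a,x)\chi(v,b)-\chi(a,\zeta v)\chi(\zeta^{-1}x,b).$$
Put $w=-\CH(\CE,x)$, $w'=-\CH(v,\CF)$, $\rho=-\CH(\CE,\zeta v)$ and
$\rho'=-\CH(\zeta^{-1}x,\CF)$. The classes $w,w'$ have rank $r$. The classes
$\rho,\rho'$ have rank $0$, and their first Chern classes are $C$ and the
analogous class $C'$ for $\CF$. After pulling back to smooth projective bases on
which the families are untwisted, the identity gives
\begin{equation}\label{ranktwo}
-r\,\CH(\CE,\CF)\sim w\boxtimes w'-\rho\boxtimes\rho' .
\end{equation}
Here $\sim$ means that the two Chern characters have the same pairing with every
exterior product of algebraic classes.

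The main result of this section is the following.

\begin{theorem}\label{exist}
We have $N=1$. In other words, $\CA$ contains a stable object $E$ with
$\dim\Ext^1(E,E)=2$.
\end{theorem}

In the next three subsections we assume that $N\ge3$, so that $d\ge4$, and
arrive at a contradiction.

\subsection*{Rational curves}

Consider a nonconstant map $\PP^1\to M$ of $C$-degree $e$, and put
$A_k=\Phi_{\CE_{\PP^1}}(\CO(k))$.

\begin{proposition}\label{degree}
$(i)$ We have $e\ge N$.

$(ii)$ If $e=N$, then for some $k$ the objects $A_{k-1}$ and $A_k$ are stable of
classes $\zeta^{-2}v$ and $\zeta^{-1}v$.

$(iii)$ If $e=N+1$, then either $N=3$ and there is a stable object of class
$\frac23(1+\zeta)v$, or $N=7$ and there is a stable object of class
$\frac17(3+5\zeta)v$ or $\frac17(5+3\zeta)v$.
\end{proposition}
\begin{proof}
Write a class as $u=\frac1N(m\zeta^{-2}+i)v$. The coordinates
$m=\langle u,v\rangle$ and $i=-\chi(v,u)$ are integers, and
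$$N|u|^2=m^2-mi+i^2 .$$
We work in the abelian category $\CP(-1,0]$, in which the objects $E_b$ are
simple. By Lemma~\ref{pos} we have $m(A_k)=e$, and each $b\in\PP^1$ gives an
exact sequence
$$0\to A_{k-1}\to A_k\to E_b\to0 .$$
A stable object of this category has $i>0$ exactly when its phase exceeds
$-2/3$. Let $A_k^+\subset A_k$ be the part of the Harder--Narasimhan filtration
with such phases, and put $f(k)=i(A_k^+)$. This is the maximum of $i$ on the
subobjects of $A_k$. The image of a subobject in $E_b$ is $0$ or $E_b$, so
$$0\le f(k-1)\le f(k)\le f(k-1)+N .$$
As $i(A_k)=i(A_0)+kN$, we have $f(k)>0$ for $k\gg0$. For $k\ll0$ the function
$f$ is constant, so the inclusions $A_{k-1}^+\subset A_k^+$ are equalities. Call
this common object $G$. The complex $\CH(G,\CE_{\PP^1})$ has fibers in degrees
$\ge0$, so its zeroth cohomology sheaf is torsion free. Hence $\Hom(G,A_k)=0$ for
$k\ll0$, and $G=0$.

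Now let $k$ be minimal with $f(k)>0$. A stable factor of $A_k^+$ has $m>0$ and
$0<i\le N$. Its norm is at least $N$, and $m^2-mi+i^2\le\max(m,i)^2$ with
equality only for $m=i$. Therefore $m\ge N$, and $m=N$ implies $i=N$. This proves
$(i)$.

Assume that $e<2N$. Then $A_k^+$ is stable. Suppose that $m(A_k^+)=N$, so that
its class is $\zeta^{-1}v$. It surjects onto every $E_b$, because $f(k-1)=0$.
The kernel has class $\zeta^{-2}v$ and lies in $A_{k-1}$, whose phases are at
most $-2/3$. So the kernel is stable of phase $-2/3$. It is the whole
Harder--Narasimhan factor $A^0\subset A_{k-1}$ of this phase, since a further
stable factor would have $i=0$ and $m\le e-N<N$. In particular it does not
depend on $b$. Thus every nonzero section of $\CO(1)$ induces an isomorphism
$A_{k-1}/A^0\to A_k/A_k^+$. An automorphism of a nonzero object has an
eigenvalue, so both quotients vanish. Hence $e=N$, and we get $(ii)$.

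It follows that if $e=N+1$, then $m(A_k^+)=N+1$. The class of $A_k^+$ is
$\frac1N(i'\zeta^{-2}+i\zeta^{-1})v$, where $i,i'\ge1$ and $i+i'=N+1$. Put
$r=\min(i,i')$. The norm is an integer and is at least $N$, which means that
$$N\mid r^2-r+1,\qquad r(N+1-r)\le2N+1 .$$
For $r=1,2,3$ the first condition gives $N=1,3,7$. For $r\ge4$ the second gives
$N\le6$, although $N+1\ge2r\ge8$. Applying $\tau^2$ we obtain $(iii)$.
\end{proof}

\begin{definition}
A \emph{pencil} is a map $\PP^1\to M$ of $C$-degree $N$.
\end{definition}

By \eqref{tri}, the cones of the maps in a two-dimensional subspace of
$\Hom(\tau^{-2}E_s,\tau^{-1}E_t)$ form a pencil. By $(ii)$ every pencil is of
this form.

Let $\Sigma\to\Gamma$ be a $\PP^1$-bundle over a smooth curve, with relative
hyperplane class $h$, and let $\Sigma\to M$ be a map which restricts to a pencil
on each fiber. We say that $\Sigma$ is \emph{ruled by pencils}. The Brauer group
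of $\Sigma$ is trivial. After twisting $\CE_\Sigma$ by a multiple of $h$,
Proposition~\ref{degree}$(ii)$ and the relative Beilinson resolution give a
triangle
$$\CF_0(-h)\to\CF_1\to\CE_\Sigma,$$
where $\CF_0,\CF_1$ are families over $\Gamma$ of stable objects of classes
$a_0=\zeta^{-2}v$ and $a_1=\zeta^{-1}v$. They define two maps $\Gamma\to M$. Let
$e_0,e_1\ge0$ be the $C$-degrees of these maps. Write
$\operatorname{disc}=c_1^2-2\operatorname{rk}\ch_2$.

\begin{lemma}\label{ruled}
$(i)$ On $\Sigma$ we have $\operatorname{disc}\CH(v,\CE)=\pm2Ne_0$ and
$\operatorname{disc}\CH(\zeta v,\CE)=\pm2Ne_1$.

$(ii)$ If $\Gamma=\PP^1$, then
$(2N\ch_2(T_M)+K_M^2)\cdot\Sigma=-2N(e_0+e_1)\le0$.
\end{lemma}
\begin{proof}
$(i)$ We have $\CH(y,\CE_\Sigma)=\CH(y,\CF_1)-\CH(y,\CF_0)(-h)$. For $y=v$ the
class $\CH(y,\CF_0)$ has rank $0$ and degree $\pm e_0$, while $\CH(y,\CF_1)$ has
rank $-N$. So $c_1^2=0$ and $\ch_2=\pm e_0$. For $y=\zeta v$ we twist by $h$ and
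exchange the roles of the two terms.

$(ii)$ In K-theory write $\CF_j=a_j+g_j\cdot\pt$, so that
$e_j=\langle g_j,a_j\rangle$. The relative $\RHom$ from $\CF_j$ to $\CF_k$ is a
class $R_{jk}$ on $\Gamma$ of rank $\chi(a_j,a_k)$ and degree
$d_{jk}=\chi(a_j,g_k)-\chi(g_j,a_k)$. By \eqref{euler}, the ranks of $R_{01}$
and $R_{10}$ are $0$ and $-N$, while $d_{jj}=-e_j$ and $d_{01}=-e_0-e_1$. On
$\Sigma$ we have
$$T_M=\CO-R_{00}-R_{11}+R_{01}(h)+R_{10}(-h).$$
Hence $c_1^2=N^2h^2+2Nd_{10}$ and $\ch_2=d_{01}-d_{10}-\frac N2h^2$.
\end{proof}

\subsection*{Extremal contractions}

We first give two criteria for the existence of a pencil.

\begin{lemma}\label{notnef}
If $H^{d,0}(M)\ne0$, then $M$ contains a pencil. In any case $K_M$ is not nef.
\end{lemma}
\begin{proof}
If $H^{d,0}(M)\ne0$, the diagonal has a nonzero component in
$H^{d,0}\otimes H^{0,d}$. By Lemma~\ref{chern} we get $(p')^d\ne0$, hence
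$(p')^4\ne0$. The complex $\CH_1$ is given by a map of bundles of equal rank. If
there is no pencil, this map has corank at most $1$ everywhere, so the Porteous
class $c_2^2-c_1c_3$ of $-\CH_1$ vanishes. But the component of this class in
$H^{4,0}\otimes H^{0,4}$ is $(p')^4/12$.

Suppose that $K_M$ is nef. Then $-\pi\equiv K_M+C$ is positive on all curves.
This class comes from the Albanese variety, so the Albanese map is finite and
$H^{d,0}(M)\ne0$. So there is a pencil, and $K_M$ is negative on it.
\end{proof}

\begin{lemma}\label{lef}
If $M$ contains a smooth subvariety $F$ with $\dim F\ge d-1$, $b_1(F)=0$ and
$b_2(F)=1$, then $M$ contains a pencil.
\end{lemma}
\begin{proof}
Otherwise $\dim\Hom(E_s,\tau E_t)\le1$ for all $s,t\in M$. Let
$I\subset F\times F$ be the reduced locus where this space is nonzero. It is
either $F\times F$ or the support of a divisor in the ample class $C_1+C_2$.
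Taking cones as in \eqref{tri} defines a morphism $g:I\to M$. By the Lefschetz
theorem $g^*C\equiv aC_1+bC_2$. Each of the three maps in the triangle
$E_s\to\tau E_t\to\tau^2E_u\to E_s[1]$ is determined up to a scalar by its source
and target. So any two of $s,t,u$ determine the third. Hence $g$ is injective on
curves in $I\cap(F\times t)$ and in $I\cap(s\times F)$, and $a,b>0$. Then $g$ is
finite, although $\dim I\ge2d-3>d$.
\end{proof}

We will use the following facts on a smooth projective variety of dimension $n$.
The degree of a curve means its anticanonical degree.
\begin{enumerate}
\item[(M1)] Consider an extremal contraction of length $\ell$. A component $D$
of its exceptional locus, and a component $F\subset D$ of a nontrivial fiber,
satisfy $\dim D+\dim F\ge n+\ell-1$ \cite{W}. If the contraction is birational
and $\ell=n-1$, it is the blowup of a smooth point \cite{AO}.
\item[(M2)] A Fano manifold on which all rational curves have degree at least
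$n$ is a projective space or a quadric; if all degrees are at least $n+1$, it is
a projective space \cite{CMS,Mi,DH}.
\item[(M3)] In an unsplit maximal family of rational curves of degree $e$, the
curves through a point of its locus sweep out a set of dimension at least $e-1$,
in which all curves are numerically proportional \cite[IV.2.6, II.4.21]{Ko}. If
$e=n+1$, the variety is $\PP^n$ \cite[Theorem~0.2]{CMS}.
\item[(M4)] On a Fano manifold every $1$-cycle is rationally equivalent to an
integral combination of rational curves \cite{TZ}. By Mori's bend-and-break, it
is then numerically equivalent to an integral combination of rational curves of
degree at most $n+1$ \cite[II.5]{Ko}.
\end{enumerate}

\begin{proposition}\label{fano}
The variety $M$ is a Fano manifold of Picard rank one, and it contains a pencil.
\end{proposition}
\begin{proof}
By Lemma~\ref{notnef} there is an extremal contraction $\varphi:M\to\bar M$. Its
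length is at least $N=d-1$ by Proposition~\ref{degree}. By (M1) and (M2) there
are five possibilities:
\begin{enumerate}
\item $\varphi$ is the blowup of a smooth point;
\item $\dim\bar M=2$ and the general fiber is $\PP^{d-2}$;
\item $\dim\bar M=1$ and the general fiber is a quadric;
\item $\dim\bar M=1$ and the general fiber is $\PP^{d-1}$;
\item $\bar M$ is a point.
\end{enumerate}
In the first three cases the lines in the exceptional divisor, or in the general
fiber, are pencils. The restriction of $\ch_2(T_M)$ to this subvariety is
$\frac{d+1}2H^2$, $\frac{d-1}2H^2$, $\frac{d-3}2H^2$ respectively, where $H$ is
the hyperplane class. Take for $\Sigma$ the blowup of a plane at a point in cases
(1) and (2), and a quadric surface in case (3). This contradicts
Lemma~\ref{ruled}$(ii)$.

In case (4) there is a pencil $B$ by Lemma~\ref{lef}. Its family is unsplit by
Proposition~\ref{degree}. By (M3) there is a surface all of whose curves are
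numerically proportional to $B$. Some of these curves are contracted by
$\varphi$, so $B$ lies in the extremal ray. By Tsen's theorem some divisor $H$ on
$M$ restricts to a hyperplane on the general fiber. Then
$d-1=-K_M\cdot B=d\,(H\cdot B)$, which is impossible.

So we are in case (5), and Lemma~\ref{lef} applies to $F=M$.
\end{proof}

\subsection*{The Fano case}

The next lemma uses the unimodularity of the Euler form.

\begin{lemma}\label{cycle}
There is an integral $1$-cycle on $M$ whose $C$-degree is not divisible by $N$.
\end{lemma}
\begin{proof}
Let $\CV=-\CH(v,\CE)$, an $\alpha$-twisted class of rank $N$. For an
$\alpha$-twisted class $\mu$ put
$$\partial\mu=\sum_{k=0}^N(-1)^k\,k!\,\ch_k(\mu)\,c_{N-k}(\CV).$$
This is additive in $\mu$, and $\partial\CV=0$ by Newton's identity. If $\mu$ is
a twisted vector bundle with Chern roots $z_j$, then
$\partial\mu=\sum_jc_N(\CV(-z_j))$. This is the pushforward of
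$c_N(\CV\otimes\CO(1))\,c_{\mathrm{top}}(T_{\PP(\mu)/M})$ from the Severi--Brauer
variety $\PP(\mu)$, on which $\CV\otimes\CO(1)$ is untwisted. Hence
$\partial\mu$ is always the class of an integral $1$-cycle.

Let $B$ be a pencil. In K-theory $\CE_B=v+\zeta^{-2}v\cdot\pt$, so on $B\times M$
we have $-\CH=\CV+\CH(\zeta^{-2}v,\CE)\cdot\pt$. The coefficient of $\pt$ in $c_d$
of this class is $\partial\CH(\zeta^{-2}v,\CE)$, and by Lemma~\ref{chern}$(i)$ it
equals $[B]$. So the linear function $y\mapsto C\cdot\partial\CH(y,\CE)$ on
$\SK(\CA)$ takes the value $0$ on $v$ and the value $N$ on $\zeta^{-2}v$. It
therefore equals $\langle y,v\rangle$. The form $\langle\ ,\ \rangle$ is
unimodular, so one value of this function is the largest integer dividing $v$.
That integer is at most $\sqrt N<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
By Lemma~\ref{cycle}, (M4) and Proposition~\ref{degree}, there is a rational
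curve of degree $N+1$ or $N+2$ on $M$. Since $N+2<2N$, its family is unsplit. If
the degree is $N+2=d+1$, then $M=\PP^d$ by (M3), and $M$ contains no pencil. So
the degree is $N+1$, and we are in one of the two cases of
Proposition~\ref{degree}$(iii)$. In both of them $v$ is primitive, so $\CE$ is
untwisted. Let $x$ be the stable class obtained there, with phase in $(0,1/3)$,
and let $M'$ be its moduli space, with universal family $\CF$.

Suppose that $\Hom(E_s,F_t)=0$ for all $s$ and $t$. Then $\CW=\CH(\CE,\CF)[1]$ is
a vector bundle of rank $r=-\chi(v,x)$, so $c_{r+1}(\CW)=0$. We pull it back to
$\Sigma\times\Sigma'$, where $\Sigma\to M$ is a smooth surface with $p_g=0$, and
$\Sigma'\to M'$ is such a surface or a curve. Twist by $\QQ$-divisors from $M$
and $M'$ so that $c_1(w)=c_1(w')=0$, and write
$$\ch w=r+\xi,\quad\ch\rho=C+\eta,\quad\ch w'=r+\xi',\quad\ch\rho'=C'+\eta' .$$
All even classes on $\Sigma$ and $\Sigma'$ are algebraic, so \eqref{ranktwo}
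determines the even K\"unneth components of $\ch\CW$. The odd components lie in
$H^3(\Sigma)\otimes H^*(\Sigma')$ because $H^1(M)=0$, so they do not contribute
to Chern numbers. Omitting them, we have
$$\ch_2\CW=\xi+\xi'-\frac{CC'}r,\qquad\ch_3\CW=-\frac{C\eta'+\eta C'}r,\qquad
\ch_4\CW=\frac{\xi\xi'-\eta\eta'}r .$$

\emph{The case $N=3$.} Here $x=\frac23(1+\zeta)v$ has norm $4$. All semistable
objects of this class are stable, so $M'$ is smooth and proper of dimension $5$.
The cone of a nonzero map $E_s\to F_t$ or $F_t\to\tau E_s$ would have a class of
norm $1$ and mass less than $2+\sqrt3$. So it would have exactly two stable
factors, both of norm $3$. This is impossible, as classes of norm $3$ are
divisible by $\sqrt{-3}$. By Serre duality the computation above therefore
applies, with $r=2$, to both $\CF$ and $\tau^{-2}\CF$ (up to an even shift).

Take a curve $\Sigma'$ in $M'$, and a birationally ruled surface $\Sigma$ with
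$C^2\cdot\Sigma>0$. Since $c_3=2\ch_3$ and $C'\cdot\Sigma'>0$, we get
$\eta\cdot\Sigma=0$. Before twisting, this reads $2\ch_2(\rho)=C\cdot c_1(w)$ on
$\Sigma$. It holds both for $w=-\CH(\CE,x)$ and for $w=\CH(\CE,\zeta x)$. These
two classes differ by $2\rho$, because $(1+\zeta)x=2\zeta v$. Hence
$C^2\cdot\Sigma=0$, a contradiction.

\emph{The case $N=7$.} Here $x$ also has norm $7$, so everything proved for $M$
holds for $M'$. Since $(3+5\zeta)(5+3\zeta)=49\zeta$, we may assume that
$x=\frac17(3+5\zeta)v$, replacing $(v,x)$ by $(x,\zeta v)$ if necessary. The cone
of a nonzero map $E_s\to F_t$ would be stable by Lemma~\ref{mass}, but its class
has norm $3$. So the computation applies with $r=3$, and
\begin{equation}\label{cfour}
0=c_4(\CW)=\tfrac12\ch_2^2-6\ch_4=-\xi\xi'+2\eta\eta'+\tfrac1{18}C^2C'^2 .
\end{equation}
The locus of $(s,t)\in M\times M$ with
$\dim\Hom(\tau^{-2}E_s,\tau^{-1}E_t)\ge2$ is nonempty by
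Proposition~\ref{fano}. It is determinantal, so its dimension is at least
$16-4>8$. Hence each of the two projections contracts a curve in it. Over the
normalization of each of these curves choose a rank $2$ subbundle of the relative
$\Hom$. We get two surfaces ruled by pencils, one with $e_0=0<e_1$ and one with
$e_1=0<e_0$. The discriminants in Lemma~\ref{ruled}$(i)$ are linear combinations
of $\xi$, $\eta$ and $C^2$. So the two vectors $(\xi,\eta,C^2)\cdot\Sigma$ span a
plane in $\QQ^3$. In the same way $M'$ gives a plane. By \eqref{cfour} these
planes are orthogonal with respect to a nondegenerate form on $\QQ^3$, which is
impossible.
\end{proof}

\subsection*{The moduli surface}

From now on $N=1$. So $M$ is a surface, and $\CE$ is untwisted. Near the diagonal
$\CH$ is the complex $\CO\to\CO^{\oplus2}$ given by the equations of $\Delta$.
Therefore $\CH[1]\cong I_\Delta\otimes\CL$ for a line bundle $\CL$, and the
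identity endomorphism of $\CE$ gives an isomorphism
$\CL|_\Delta\cong\omega_M^{-1}$. Let $Q$ be the self-adjoint operator on $H^2(M)$
defined by the correspondence $p^2/2$.

\begin{proposition}\label{surface}
We have $C^2=5$, $K_M\equiv3C$, $\pi=-4C$, $q(M)=5$ and $b_2(M)=45$. Moreover,
$Q(D)=D-(C\cdot D)C$ for all $D\in H^2(M)$.
\end{proposition}
\begin{proof}
Put $n=C^2$. We apply \eqref{ranktwo} to $\CF=\CE$ and multiply by
$e^{-l_1}\boxtimes e^{-l_2}$. Then $w$ and $w'$ become $1-\pt$. Since
$\zeta+\zeta^{-1}=1$, Serre duality shows that $\rho$ and $\rho'$ become
$1-e^{-C}$. We obtain
$$e^p-\Delta_*(e^\pi\td_M^{-1})\sim
(1-\pt)\boxtimes(1-\pt)-(C-\tfrac n2\pt)\boxtimes(C-\tfrac n2\pt).$$
Here $e^\pi\td_M^{-1}=1+\gamma+(\gamma^2/2+\sign M/8)\pt$, where
$\gamma=\pi+K_M/2$ and $\sign M$ is the signature. Let $D,D'$ be divisor classes.
Pairing with $D\boxtimes D'$ gives the formula for $Q$ on the N\'eron--Severi
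group. Pairing with $D\boxtimes1$ and with $1\boxtimes1$ gives
\begin{equation}\label{last}
\gamma=-\frac n2\,C,\qquad
\frac{p^4}{24}=\frac{\gamma^2}2+\frac{\sign M}8+1-\frac{n^2}4 .
\end{equation}
By Lemma~\ref{chern}$(i)$ and $(iii)$, the operator $Q$ is the identity on
$H^{2,0}$. So it is the identity on the transcendental part of $H^2$, and the
formula for $Q$ holds everywhere.

From $-K_M\equiv C+\pi$ we now get $K_M\equiv(n-2)C$ and $\pi=-(n-1)C$. The trace
of $Q$ is $\pi^2/2$. Since $p$ is symmetric we have $p'|_\Delta=\pi/2$, so the
trace of $Q$ on $H^{2,0}$ is $\pi^2/8$. Hence
$$b_2=n+\frac{n(n-1)^2}2,\qquad p_g=\frac{n(n-1)^2}8,\qquad
\sign M=4p_g+2-b_2=2-n .$$
Furthermore $p^4/4=\tr Q^2=b_2-2n+n^2=(n^3-n)/2$. So the second equation in
\eqref{last} becomes
$$(n+2)(n-3)(n-5)=0 .$$
As $p_g$ is an integer, $n=5$. Finally $p_g=10$ and
$\chi(\CO_M)=(K_M^2-\sign M)/8=6$, so $q=5$.
\end{proof}

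Let $a:M\to J$ be the Albanese map, and put $\delta(s,t)=a(s)-a(t)$. The class
$p$ is a symmetric integral Hodge class. So there is a unique
$\theta\in\mathrm{NS}(J)$ such that $p$ is the mixed component of
$\delta^*\theta$. We have $a^*\theta=-\pi/2=2C$.

\begin{proposition}\label{ppav}
The class $\theta$ is an indecomposable principal polarization. The map $a$ is
finite and birational onto a surface $V$ of class $\theta^3/3!$, and $a^*$ is an
isomorphism on $H^2(-,\QQ)$.
\end{proposition}
\begin{proof}
We work with integral cohomology modulo torsion. Up to sign we have
$Q=a^*\circ\Lambda^2p\circ a_*$, and all the lattices involved have rank $45$.
Since $\det Q=-4$, the map $a^*$ is rationally invertible on $H^2$, so $a$ is
finite. Also $(\det p)^9$ divides $4$, so $\theta$ is unimodular.

In a suitable basis of $H^{1,0}$ we have
$p'=i\sum\epsilon_j\,\omega_j\boxtimes\bar\omega_j$ with $\epsilon_j=\pm1$. Then
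$(p')^2/2=\sum_{j<k}\epsilon_j\epsilon_k\,
\omega_j\omega_k\boxtimes\overline{\omega_j\omega_k}$. This is a component of the
diagonal, so it is inverse to the positive definite form on $H^{2,0}$. Hence all
the $\epsilon_j$ are equal and $\pm\theta$ is ample. The sign is positive because
$a^*\theta=2C$.

The tensor inverse to the intersection form on $H^2(M)=\Lambda^2H^1(J)$ is
$p^2/2+\frac14\theta\otimes\theta$. It is invariant under the symplectic group of
$\theta$. Hence so is $a_*[M]$, which is therefore a multiple of $\theta^3$. As
$(a^*\theta)^2=20$, we get $a_*[M]=\theta^3/3!$. This class is primitive, so $a$
is birational onto its image.

Suppose that $(J,\theta)$ has a factor $(J_1,\theta_1)$ of dimension $1$ or $2$.
In the second case $\theta_1^2\cdot V=2$, so $M\to J_1$ is birational. In the
first case the fibers $f$ of $M\to J_1$ are connected, since $M$ has no map onto
a curve of genus $\ge2$, the map $\Lambda^2H^1\to H^2$ being injective. We have
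$\theta\cdot f=4$, so $K_M\cdot f=6$ and the fibers have genus $4$. Since
$q=1+4$, the surface $M$ is birational to the product of $J_1$ and a curve
\cite{B1}. Both cases are impossible, because $K_M$ is ample.
\end{proof}

\section{Derived categories}

Let $\Phi=\Phi_\CE:\D^b(M)\to\CA$, and let $\CB\subset\CA$ be the thick
subcategory generated by its image. The rest of the proof of
Theorem~\ref{main} goes as follows.

\begin{description}
\item[Step 1] We express $\Phi^!\Phi$, where $\Phi^!$ is the right adjoint of
$\Phi$, in terms of the theta divisor.
\item[Step 2] We deduce that $M$ is the Fano surface of lines on a smooth cubic
threefold $Y$.
\item[Step 3] We show that the kernel of $\Phi^!\Phi$ has only one algebra
structure, and deduce that $\CB\cong\CA_Y$.
\item[Step 4] We show that $\CB=\CA$.
\end{description}

\subsection*{Step 1}

Put $\CN=\CL\otimes\pr_1^*\omega_M$, so that $\CN|_\Delta\cong\CO_M$. The kernel
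of $\Phi^!\Phi$, acting from the second factor to the first, is
$\CH\otimes\pr_1^*\omega_M[2]=I_\Delta\otimes\CN[1]$. The unit of adjunction is
given by the identity of $\CE$, which generates the line bundle
$\mathcal{E}xt^1(\CO_\Delta,I_\Delta\otimes\CN)$ on $\Delta$. So the unit is the
second map in the standard triangle
\begin{equation}\label{unit}
\CN\to\CO_\Delta\to I_\Delta\otimes\CN[1].
\end{equation}

Fix a symmetric theta divisor $\Theta=\{\vartheta=0\}\subset J$. For $z\in J$ let
$\CN_z$ be the pullback of $\CO(\Theta)$ under the map $\delta+z$.

\begin{lemma}\label{twist}
For each $z\in J$ we can twist $\CE$ by a line bundle on $M$ so that
$\CN\cong\CN_z$.
\end{lemma}
\begin{proof}
The class of $\CN\otimes\CN_z^{-1}$ has no mixed component, so this bundle is an
exterior product. It is trivial on $\Delta$, so it has the form
$L\boxtimes L^{-1}$. Twisting $\CE$ by $L$ multiplies $\CN$ by
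$L^{-1}\boxtimes L$.
\end{proof}

\subsection*{Step 2}

Define $\mu:J\times M\to J$ by $\mu(y,t)=y-a(t)$, and put
$\CG=\pr_{J*}\mu^*\CO(\Theta)$. The section $\mu^*\vartheta$ gives a map
$\CO_J\to\CG$. Let $\CK$ be its cone.

\begin{lemma}\label{theta}
If $y$ lies in the support of $\CK$, then $y-V\subset\Theta$.
\end{lemma}
\begin{proof}
Suppose that $z=y-a(s)\notin\Theta$ for some $s\in M$. Twist $\CE$ so that
$\CN=\CN_z$, and apply \eqref{unit} to $\CO_M$. We get a triangle
$$\pr_{1*}\CN_z\to\CO_M\to\Phi^!\Phi(\CO_M).$$
The section $(\delta+z)^*\vartheta$ restricts to a nonzero constant on $\Delta$,
so it splits the first map. Hence the unit vanishes on $\CO_M$, and this means
that $\Phi(\CO_M)=0$. So our section gives an isomorphism
$\CO_M\cong\pr_{1*}\CN_z$. Its fiber at $s$ is the fiber of $\CO_J\to\CG$ at $y$.
\end{proof}

We recall the results of \cite{CPS}. Let $(J,\Theta)$ be an indecomposable
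principally polarized abelian fivefold. A two-dimensional subscheme $W$ of class
$\theta^3/3!$ is geometrically nondegenerate, so its sum with any subvariety has
the expected dimension. It is called a \emph{GV-subscheme} if, for each $i$, the
set of $L\in\mathrm{Pic}^0J$ with $H^i(I_W(\Theta)\otimes L)\ne0$ has codimension
at least $i$. By \cite[Theorem~A]{CPS} such a subscheme is integral. By
\cite[Theorem~B]{CPS}, if $\Theta$ is the sum of two integral surfaces of class
$\theta^3/3!$, then each of them is the Fano surface of a smooth cubic threefold
or the locus $W_2$ of a smooth curve of genus $5$.

\begin{proposition}\label{identify}
The surface $M$ is isomorphic to the Fano surface of lines on a smooth cubic
threefold $Y$.
\end{proposition}
\begin{proof}
By Lemma~\ref{theta} and the nondegeneracy of $V$, the support of $\CK$ has
codimension at least $3$. The fibers of $\CK^\vee$ lie in degrees $[-2,1]$. By
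the acyclicity lemma, $\CK^\vee$ is a sheaf placed in degree $1$. The triangle
$\CK^\vee\to\CG^\vee\to\CO_J$ now shows that $\CG^\vee=I_W$ for a subscheme $W$
of dimension at most $2$.

Up to the sign of the identification $J\cong\hat J$, the object
$I_W(\Theta)^\vee=\CG(-\Theta)$ is the Fourier--Mukai transform of the sheaf
$\CF=a_*a^*\CO(\Theta)$. This sheaf has two-dimensional support, so its transform
has $\ch_3=0$. This says that $[W]=\theta^3/3!$. By Serre duality and Mukai
inversion, $H^i(I_W(\Theta)\otimes L)$ is dual to $\mathrm{Tor}_i(\CF,\CO_z)$,
where $z$ is the point corresponding to $L$. Since $J$ is smooth, this group
vanishes outside codimension $i$. So $W$ is a GV-subscheme, hence it is integral.
By Lemma~\ref{theta} and nondegeneracy we have $V-W=\Theta$.

If $V=W_2$, then $M$ is birational to the symmetric square of a curve of genus
$5$. That is a minimal surface with $K^2=44$, whereas $K_M$ is ample and
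$K_M^2=45$. So $V$ is a Fano surface. It is smooth, and therefore $M\cong V$.
\end{proof}

\subsection*{Step 3}

The category $\CA_Y$ satisfies our hypotheses, and its moduli surface is the Fano
surface, with the family $\CE'$ of ideal sheaves of lines \cite{PY}. So
everything above applies to $\Phi'=\Phi_{\CE'}:\D^b(M)\to\CA_Y$. By
Proposition~\ref{ppav}, the class $\theta$ is determined by the equality
$a^*\theta\equiv\frac23K_M$, so it is the same for both families. By
Lemma~\ref{twist} we may assume that $\Phi$ and $\Phi'$ give the same triangle
\eqref{unit}, with $\CN=\CN_0$.

\begin{lemma}\label{van}
Let $\CN^{\circ k}$ be the $k$-th convolution power of $\CN$. For $k\ge2$ we have
$$\Ext^{2-k}(\CN^{\circ k}[k],I_\Delta\otimes\CN[1])=0 .$$
\end{lemma}
\begin{proof}
A fiber of $\CN\circ\CN$ is the cohomology of a line bundle on $M$ of class
$2a^*\theta\equiv K_M+C$. Since $C$ is ample, $\CN\circ\CN$ is a vector bundle by
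Kodaira vanishing. Each further convolution raises the top degree by at most $2$.
So $\CN^{\circ k}$ lies in degrees $\le2k-4$, and it has no maps to the object
$I_\Delta\otimes\CN[3-2k]$, which lies in degree $2k-3$.
\end{proof}

\begin{proposition}\label{rigid}
There is an equivalence $\CB\cong\CA_Y$.
\end{proposition}
\begin{proof}
Choose a classical generator $G$ of $\D^b(M)$. Let $R$, $T$, $T'$ be the dg
endomorphism algebras of $G$, $\Phi(G)$, $\Phi'(G)$. The category of perfect
$T$-modules is $\CB$. By Proposition~\ref{gen} the category of perfect
$T'$-modules is $\CA_Y$. So it suffices to construct an
$A_\infty$-quasi-isomorphism $T\to T'$.

We may assume that $T$ and $T'$ are semifree extensions of $R$. Then
$\bar T=T/R$ and its tensor powers over $R$ are h-projective $R$-bimodules. By
derived Morita theory \cite{T}, bimodules correspond to kernels on $M\times M$,
the product $\otimes_R$ corresponds to convolution, and the maps $R\to T$ and
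$R\to T'$ both correspond to the unit in \eqref{unit}. In particular $\bar T$
corresponds to $\CN[1]$, and there is a quasi-isomorphism of bimodules
$f_1:T\to T'$ which is the identity on $R$.

We construct by induction bimodule maps $f_k:\bar T^{\otimes_Rk}\to T'$ of degree
$1-k$, for $k\ge2$. The $k$-th equation for an $A_\infty$-morphism says that the
differential of $f_k$ equals
$$U_k(t_1,\dots,t_k)=\sum_j\pm f_{k-1}(t_1,\dots,t_jt_{j+1},\dots,t_k)
+\sum_j\pm f_j(t_1,\dots,t_j)f_{k-j}(t_{j+1},\dots,t_k),$$
with the usual signs. The previous equations imply that $U_k$ is a cocycle. If
one of its arguments lies in $R$, then only two terms survive, and they cancel by
$R$-linearity. So $U_k$ is a cocycle of degree $2-k$ on $\bar T^{\otimes_Rk}$. By
Lemma~\ref{van} it is a coboundary, and this gives $f_k$.
\end{proof}

\subsection*{Step 4}

The category $\CB\cong\CA_Y$ is saturated, so it is admissible in $\CA$
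\cite{BK}. The lattices $\SK(\CB)\subset\SK(\CA)$ are both unimodular of rank
$2$, so they coincide. Let $\FS_\CB$ be the Serre functor of $\CB$. For
$j\in\ZZ$, the object $G_j=\FS_\CB^{-j}E_s$ has class $\zeta^jv$ and
two-dimensional $\Ext^1$.

Every semistable object has $\dim\Ext^1\ge2$ by \eqref{euler}. By the weak Mukai
lemma (see \cite{FLM}), a triangle $F'\to F\to F''$ with
$\Hom(F',F'')=\Ext^2(F'',F')=0$ satisfies
$$\dim\Ext^1(F',F')+\dim\Ext^1(F'',F'')\le\dim\Ext^1(F,F).$$
This applies to Harder--Narasimhan filtrations, so $G_j$ is semistable. After an
even shift its phase is $j/3$.

Suppose that $0\ne P\in\CB^\perp$, and let $P_1\to P\to P_2$ be the triangle
given by the first Harder--Narasimhan factor. Choose $j$ with
$2/3<\phi(P_1)-j/3\le1$. Then $\chi(G_j,P_1)>0$ by \eqref{euler}, and the only
even $\Ext$ group which can be nonzero is $\Hom$. So $\Hom(G_j,P_1)\ne0$. This
space injects into $\Hom(G_j,P)$, because the phases of $P_2[-1]$ are less than
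$j/3$. This contradiction shows that $\CA=\CB\cong\CA_Y$.

The cubic $Y$ is unique by \cite{BMMS}. This completes the proof of
Theorem~\ref{main}.\qed

\section{Some consequences}

\subsection*{Serre functor and objects}

The known properties of $\CA_Y$ now follow from the hypotheses of
Theorem~\ref{main}. For example, \cite{K1} and \cite{LLPZ} give the following.

\begin{corollary}
If $\CA$ is as in Theorem~\ref{main}, then $\FS^3\cong[5]$, and every nonzero
class in $\SK(\CA)$ is the class of a semistable object.
\end{corollary}

\subsection*{Intermediate Jacobians}

\begin{corollary}\label{jac}
Let $X$ be a smooth projective rationally connected threefold, and assume that
$\D^b(X)$ has an admissible subcategory satisfying {\rm(a)} and {\rm(b)}. Then
$J(Y)$ is a principally polarized factor of the intermediate Jacobian $J(X)$. In
particular $b_3(X)\ge10$, and $X$ is not rational.
\end{corollary}
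\begin{proof}
The class $c_2(\CE)$ defines an Abel--Jacobi homomorphism $J\to J(X)$. By
Grothendieck--Riemann--Roch, the intersection form on $H^3(X)$ pulls back to
$\pm p$. So the polarization of $J(X)$ pulls back to $\theta$. By \cite{CG} we
have $(J,\theta)\cong J(Y)$, and a threefold whose intermediate Jacobian has this
factor is not rational.
\end{proof}

\subsection*{The $V_{14}$ threefolds}

If $X$ is a $V_{14}$ threefold, then $\CA_X$ is known to satisfy (a) and (b); see
\cite{K3} and \cite{BLMS,PY,PR}. So Theorem~\ref{main} gives $\CA_X\cong\CA_Y$,
and $J(Y)\cong J(X)$ by Corollary~\ref{jac}, as $b_3(X)=10$. The Pfaffian cubic
is birational to $X$, so it has the same intermediate Jacobian. By the Torelli
theorem \cite{CG} it is isomorphic to $Y$. Thus Theorem~\ref{main} specializes to
the main theorem of \cite{K1}.

\appendix
\section{The family of lines generates $\CA_Y$}

Let $F$ be the Fano surface of a smooth cubic threefold $Y$. Let
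$U\subset F\times Y$ be the universal line, with projections $f:U\to F$ and
$g:U\to Y$, and let $\Phi'$ be the functor with kernel $I_U$.

\begin{proposition}\label{gen}
The thick subcategory generated by $\Phi'(\D^b(F))$ is $\CA_Y$.
\end{proposition}
\begin{proof}
It suffices to show that $\CO_Y$, $\CO_Y(1)$ and $g_*f^*\D^b(F)$ generate
$\D^b(Y)$ as a thick subcategory, and then to project onto $\CA_Y$. By \cite{N}
this amounts to the following: if $A$ is an unbounded quasicoherent complex and
$A(-1)$ is right orthogonal to these objects, then $A=0$.

Orthogonality to $\CO_Y(1)$ says that $\RG(A\otimes\omega_Y)=0$, so
$\RHom(A,\CO_Y)=0$ by duality. The bundle $\omega_{U/Y}$ is trivial on the fibers
of $f$. So orthogonality to $g_*f^*\D^b(F)$ says that $f_*g^*(A(-1))=0$, that is,
$g^*A$ is pulled back from $F$.

Fix $y_0\in Y$, and let $A_0$ be the fiber of $A$ at $y_0$. Lines cover $Y$, and
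any two lines meet a common third line \cite{CG}. So the variety of chains of
three lines starting at $y_0$ surjects onto $Y$ by the endpoint map. Passing
along the chain, we see that the pullback of $A$ to this variety is
$A_0\otimes\CO$. Cut it down by hyperplanes, take a Galois closure, and resolve
the singularities equivariantly. We obtain a generically finite morphism
$e:Z\to Y$, with $Z$ smooth, connected and projective, on which the Galois group
$\Gamma$ acts, and an isomorphism $e^*A\cong A_0\otimes\CO_Z$.

The group $\Gamma$ acts on the global sections of the $i$-th cohomology sheaf of
$e^*A$, that is, on $H^i(A_0)$. An element which fixes a point of $Z$ acts
trivially on the fiber of $e^*A$ at that point, hence on $H^i(A_0)$. Such
elements generate $\Gamma$, because the normal variety $Z/\Gamma$ is birational
to $Y$ and is therefore simply connected. So the action is trivial.

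Suppose that there is a nonzero functional $\ell$ on $H^i(A_0)$. Consider the
composition
$$A\to e_*e^*A\xrightarrow{\ \ell\ }e_*\CO_Z[-i]\xrightarrow{\ \tr\ }\CO_Y[-i].$$
At the generic point of $Y$, the $i$-th cohomology of $A$ is
$(H^i(A_0)\otimes\CC(Z))^\Gamma=H^i(A_0)\otimes\CC(Y)$, and the composition acts
on it as $|\Gamma|\,\ell\ne0$. This contradicts $\RHom(A,\CO_Y)=0$. So $A_0=0$
and $e^*A=0$. The trace shows that $A$ is a direct summand of $e_*e^*A$, hence
$A=0$.
\end{proof}

\end{document}
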